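\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Dd}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Wb}{\mathbf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hd}{H^1_{\rm div}(\Om)}
\newcommand{\GL}{\mathcal E_{\kappa,H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Breakdown of superconductivity: a short proof]{A short proof of the breakdown of superconductivity under magnetic steps}
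\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a planar type-II superconductor in a piecewise-constant magnetic field whose jump curve crosses the boundary. Under a spectral condition at the crossing points, Assaad proved that the sample becomes normal at a single value of the field, computed this value to leading order, and showed that superconductivity survives last near these points. We give a short, self-contained proof of these results. Its main step is to dilate a ground state about the crossing points in area-preserving coordinates. This produces one inequality, which implies both the monotonicity of the lowest eigenvalue and the remainder estimate. The remainder in the third critical field improves from $\mathcal O(\kappa^{1/2})$ to $\mathcal O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

A strong enough magnetic field destroys superconductivity \cite{GP99}. The transition need not happen at a single field strength, because superconductivity can disappear and return as the field grows \cite{FP15}. For a constant field and a large Ginzburg--Landau parameter, Fournais and Helffer excluded such oscillations in smooth planar domains \cite{FH06,FH07}, and Bonnaillie-No\"el and Fournais did so in domains with corners \cite{BF07}. The underlying spectral property is that the lowest eigenvalue of the magnetic Neumann Laplacian increases for large fields. For the disc, it is now known at every field strength \cite{LS26}.

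Assaad \cite{As21} treated a field that jumps across a curve meeting the boundary. That paper shows that the transition is again monotone, and that the crossing points attract superconductivity as corners do. The behaviour of minimizers near these points was studied further in \cite{As20}. Here we reprove the two main theorems of \cite{As21} by a much shorter argument, which uses no result of that paper.

\subsection{The functional and the assumptions}

The Ginzburg--Landau (GL) energy of a configuration $(\psi,\Ab)$ is
\begin{equation}\label{eq:GL}
\GL(\psi,\Ab)=\int_\Om\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+\kappa^2H^2|\curl\Ab-B_0|^2\Big)\,dx .
\end{equation}
Here $\kappa>0$ is the GL parameter and $H>0$ is the strength of the applied field. The sample $\Om$ and the profile $B_0$ are as in \cite[Assumption~1.1]{As21}.

\begin{assumption}\label{as:geom}~
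\begin{enumerate}
\item $\Om\subset\R^2$ is open, bounded and simply connected, with smooth boundary.
\item $\Gamma\subset\overline\Om$ is a non-empty finite union of disjoint simple smooth curves $\Gamma_k$. Each of them meets $\partial\Om$ exactly at its two endpoints, and does so transversally.
\item $\Om\setminus\Gamma$ is the union of two disjoint open sets $\Om_1,\Om_2$, and $\Gamma=\partial\Om_1\cap\partial\Om_2$.
\item $B_0=\one_{\Om_1}+a\one_{\Om_2}$ for a fixed $a\in[-1,1)\setminus\{0\}$.
\end{enumerate}
\end{assumption}

We write $P=\Gamma\cap\partial\Om=\{p_1,\dots,p_n\}$, and we let $\alpha_j\in(0,\pi)$ be the opening angle of $\Om_1$ at $p_j$. The gauge is fixed by working in $H^1(\Om;\C)\times\Hd$, where
\[
\Hd=\{\Ab\in H^1(\Om;\R^2):\ \Div\Ab=0\text{ in }\Om,\ \Ab\cdot\nu=0\text{ on }\partial\Om\}
\]
and $\nu$ is the unit normal. The direct method gives a minimizer of $\GL$ in this space (see \cite[Chapter~10]{FH10}; only $B_0\in L^2(\Om)$ is needed). Every minimizer is a weak solution of
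\begin{equation}\label{eq:Euler}
\begin{cases}
-(\nabla-i\kappa H\Ab)^2\psi=\kappa^2(1-|\psi|^2)\psi&\text{in }\Om,\\
-\kappa H\,\nabla^\perp(\curl\Ab-B_0)=\im\big(\overline\psi(\nabla-i\kappa H\Ab)\psi\big)&\text{in }\Om,\\
\nu\cdot(\nabla-i\kappa H\Ab)\psi=0,\qquad \curl\Ab-B_0=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$. By a \emph{solution} we mean a weak solution in $H^1(\Om;\C)\times\Hd$.

\subsection{Critical fields}

There is exactly one $\Fb\in\Hd$ with $\curl\Fb=B_0$, and it is bounded (Appendix~\ref{app:reg}). The solution $(0,\Fb)$ is called the normal state. The global critical fields are
\begin{align*}
\underline H_{C_3}(\kappa)&=\inf\{H>0:\ (0,\Fb)\text{ is the only minimizer of }\GL\},\\
\overline H_{C_3}(\kappa)&=\inf\{H>0:\ (0,\Fb)\text{ is the only minimizer of }\mathcal E_{\kappa,H'}\text{ for all }H'>H\}.
\end{align*}
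They will be compared with the local field, which is defined by the equation $\lambda(\kappa H)=\kappa^2$, where
\begin{equation}\label{eq:lambda}
\lambda(b)=\min_{u\in H^1(\Om)\setminus\{0\}}\frac{\int_\Om|(\nabla-ib\Fb)u|^2\,dx}{\int_\Om|u|^2\,dx}.
\end{equation}

\subsection{Main results}

Two ground-state energies on the half-plane, with Neumann condition, enter the statements. Both are defined in Section~\ref{sec:models}.
\begin{itemize}
\item $\Theta_0$, the de Gennes constant, corresponds to the constant field $1$.
\item $\mu(\alpha,a)$ corresponds to the field equal to $1$ in a sector of opening $\alpha$ and to $a$ in the complementary sector.
\end{itemize}

\begin{assumption}\label{as:spec}
The number $\mu^*=\min_{1\le j\le n}\mu(\alpha_j,a)$ satisfies $\mu^*<|a|\Theta_0$.
\end{assumption}

In \cite{As21} this inequality is required of every $\mu(\alpha_j,a)$, and examples are given in Section~3.3 there. The analogous inequality for a convex sector with constant field is the subject of \cite{KS26}. Assumptions~\ref{as:geom} and~\ref{as:spec} are in force throughout. We show in Lemma~\ref{lem:models} that $\mu^*>0$.

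\begin{theorem}\label{thm:Hc3}
There is $\kappa_0>0$ such that, for $\kappa\ge\kappa_0$, the equation $\lambda(\kappa H)=\kappa^2$ has exactly one solution $H=H_{C_3}(\kappa)>0$, and
\begin{equation}\label{eq:Hc3}
H_{C_3}(\kappa)=\frac{\kappa}{\mu^*}+\mathcal O(1)\qquad(\kappa\to+\infty).
\end{equation}
For $H<H_{C_3}(\kappa)$ the normal state is not a minimizer. For $H\ge H_{C_3}(\kappa)$ it is the only solution of \eqref{eq:Euler}. In particular,
\[
\underline H_{C_3}(\kappa)=\overline H_{C_3}(\kappa)=H_{C_3}(\kappa).
\]
\end{theorem}

This contains \cite[Theorem~1.5]{As21}, where the remainder is $\mathcal O(\kappa^{1/2})$. The next statement is \cite[Theorem~1.6]{As21}.

\begin{theorem}\label{thm:agmon}
Let $\mu^*\le\mu<|a|\Theta_0$ and $S=\{p_j:\mu(\alpha_j,a)\le\mu\}$. There are $\kappa_0,\beta,R_0,C>0$ such that, for $\kappa\ge\kappa_0$ and $H\ge\kappa/\mu$, every solution of \eqref{eq:Euler} satisfies
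\[
\int_\Om e^{\beta\sqrt{\kappa H}\dist(x,S)}\Big(|\psi|^2+\frac{|(\nabla-i\kappa H\Ab)\psi|^2}{\kappa H}\Big)\,dx
\le C\int_{\{\sqrt{\kappa H}\dist(x,S)<R_0\}}|\psi|^2\,dx .
\]
\end{theorem}

\subsection{Outline of the approach and comparison with earlier work}

The proof in \cite{As21} is the only one known to us. It determines the essential spectrum of the half-plane model and uses the decay of its eigenfunction. It estimates four kinds of local energies on a partition of unity that shrinks with $b$, and obtains monotonicity from analytic perturbation theory by the method of \cite{FH07}. It then uses the maximum principle, a Giorgi--Phillips theorem and an earlier bulk decay theorem for the non-linear problem. We replace all of this by four steps.
\begin{enumerate}
\item In area-preserving coordinates, the field near any point is \emph{exactly} that of its tangent model. Cutting a model along the jump leaves constant fields, so the half-plane constant $\Theta_0$ is the only spectral bound needed.
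\item A partition of unity \emph{independent of $b$} gives one lower bound. It yields $\lambda(b)/b\to\mu^*$, and one decay estimate that serves both the linear and the non-linear problem.
\item In a tangent model, changing $b$ amounts to a dilation. Dilating a true ground state about $P$ shows that $\sqrt{\lambda(b)/b}$ is a Lipschitz function of $b^{-1/2}$. Monotonicity and the remainder estimate follow at once.
\item If $\lambda(\kappa H)\ge\kappa^2$, a solution satisfies $\|\psi\|_{L^4}\le C\|\psi\|_{L^2}$. For $\psi\ne0$ this is incompatible with concentration near $P$.
\end{enumerate}

Several ingredients are borrowed. Comparison with tangent models is classical \cite{LP99,HM01,BDP16}, and our coordinates come from the two-dimensional Darboux theorem. The bound $|a|\Theta_0$ for a straight jump appears in \cite{AKP19}. Angular partitions of unity are used in \cite{Bo05} and \cite[Appendix~A]{As21}. The decay estimate follows Agmon's method \cite{Ag82}, and the local removal of a constant from the induced potential is taken from \cite[Section~7]{As21}. Step~(3) is a localized, finite-difference form of the virial argument; see \cite{AHK20} for the magnetic virial theorem. We have not seen it applied to this monotonicity problem. Step~(4) shortens the comparison of $L^2$ and $L^4$ norms in \cite{FH06,BF07,FH09}; see also \cite[Chapter~13]{FH10}.

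\subsection{Notation}

We write $\|\cdot\|_q$ for the $L^q$ norm over the domain of the function, $\|\cdot\|=\|\cdot\|_2$, and $\Dd_r=\{y\in\R^2:|y|<r\}$. Constants $C$ may change from line to line, but never depend on $b$, $t$, $\kappa$, $H$ or on the function being estimated.

For a real vector field $\Eb$, put $D_\Eb=\nabla-i\Eb$. For a smooth diffeomorphism $T$ with Jacobian matrix $T'$, put $T^*\Eb=(T')^\top(\Eb\circ T)$. Then
\begin{equation}\label{eq:cov}
D_{\Eb-\nabla\varphi}(e^{-i\varphi}u)=e^{-i\varphi}D_\Eb u,\qquad
D_{T^*\Eb}(u\circ T)=(T')^\top\big((D_\Eb u)\circ T\big).
\end{equation}
For real Lipschitz functions $\chi_k$ with $\sum_k\chi_k^2=1$, we have the IMS identity
\begin{equation}\label{eq:IMS}
|D_\Eb u|^2=\sum_k|D_\Eb(\chi_ku)|^2-\sum_k|\nabla\chi_k|^2|u|^2 .
\end{equation}

\subsection{Organization of the paper}

Section~\ref{sec:models} treats the models and Section~\ref{sec:linear} the linear problem. The dilation argument is in Section~\ref{sec:monot}. Theorems~\ref{thm:agmon} and~\ref{thm:Hc3} are proved in Sections~\ref{sec:agmon} and~\ref{sec:equal}. Two short appendices construct the coordinates and record an elliptic estimate.

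\section{The model operators}\label{sec:models}

Let $K$ be the plane, or a half-plane bounded by a line through $0$. Let $B$ be a function on $K$ that depends only on the polar angle $\theta$ and is piecewise constant. Set
\[
\Ab_B(y)=\tfrac12B(y)(-y_2,y_1),\qquad
\Lambda(K,B)=\inf_{v\neq0}\frac{\|D_{\Ab_B}v\|^2}{\|v\|^2},
\]
where $v$ ranges over the form domain $\{v\in L^2(K):D_{\Ab_B}v\in L^2(K)\}$. As a one-form, $\Ab_B$ is $\frac12B(\theta)|y|^2\,d\theta$, so $\curl\Ab_B=B$ in the sense of distributions. By \eqref{eq:cov}, any other locally bounded potential with this curl gives the same value of $\Lambda$. We define
\[
\Theta_0=\Lambda(\R^2_+,1),\qquad
\mu(\alpha,a)=\Lambda\big(\R^2_+,\one_{\{\theta<\alpha\}}+a\one_{\{\theta>\alpha\}}\big).
\]

The value of $\Lambda$ is invariant under rotations. Using complex conjugation, it is also invariant under reflections and under $B\mapsto-B$. The substitution $v\mapsto v(\sqrt b\,\cdot)$ gives $\Lambda(K,bB)=b\Lambda(K,B)$ for $b>0$. In particular,
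\begin{equation}\label{eq:half}
\Lambda(K,B)=|B|\Theta_0\quad\text{if $K$ is a half-plane and $B\ne0$ is constant.}
\end{equation}

For $p\in\overline\Om$, let $K_p$ be the open tangent cone of $\Om$ at $p$, and put
\[
B_p(y)=\lim_{\varepsilon\downarrow0}B_0(p+\varepsilon y),\qquad
\Ab_p=\Ab_{B_p},\qquad \mu_p=\Lambda(K_p,B_p).
\]
If $p\notin P$, then $K_p$ consists, up to a null set, of one or two half-planes on which $B_p$ is constant. If $p=p_j$, it consists of two sectors of openings $\alpha_j$ and $\pi-\alpha_j$, with fields $1$ and $a$. Hence $\mu_{p_j}=\mu(\alpha_j,a)$.

\begin{lemma}\label{lem:models}~
\begin{enumerate}
\item If $p\notin P$, then $\mu_p\ge|a|\Theta_0$.
\item If $p\in P$, $b,\rho>0$, and $v$ in the form domain vanishes on $K_p\cap\Dd_\rho$, then
\[
\|D_{b\Ab_p}v\|^2\ge\big(|a|\Theta_0b-C\rho^{-2}\big)\|v\|^2,
\]
with $C$ independent of $\rho$.
\item If $p\in P$, then $\mu_p>0$.
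\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{eq:half} on each half-plane, use $|B_p|\ge|a|$, and add.

(2) It suffices to treat each of the two sectors. Write it as $\{0<\theta<\omega\}$ with $\omega<\pi$, and put $\chi_1=\cos\frac{\pi\theta}{2\omega}$, $\chi_2=\sin\frac{\pi\theta}{2\omega}$. Each $\chi_kv$ vanishes on one side of the sector. It therefore extends by zero to a half-plane bounded by the line through the other side. Apply \eqref{eq:half} there, with the constant field of the sector. The claim follows from \eqref{eq:IMS}, since $\sum_k|\nabla\chi_k|^2=\pi^2/(2\omega|y|)^2$.

(3) Each sector is tiled by translates of a parallelogram. By gauge invariance, all tiles of a sector have the same lowest Neumann eigenvalue for the constant field $B\neq0$ of that sector. This eigenvalue is positive: if $(\partial_k-iA_k)v=0$ for $k=1,2$, then taking the commutator gives $Bv=0$. Now sum over the tiles.
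\end{proof}

\section{The linear problem}\label{sec:linear}

\subsection{Change of variables}

The following lemma is proved in Appendix~\ref{app:chart}.

\begin{lemma}\label{lem:chart}
For each $p\in\overline\Om$ there are $r_p>0$ and a smooth diffeomorphism $\Phi_p$ from a neighbourhood of $\overline{\Dd_{r_p}}$ onto a neighbourhood of $p$ such that:
\begin{enumerate}
\item $\Phi_p(0)=p$, $\Phi_p'(0)=I$, $\det\Phi_p'\equiv1$, and $|\Phi_p(y)-p|\le2|y|$;
\item $\Phi_p$ maps $K_p\cap\Dd_{r_p}$ onto $\Om\cap\Phi_p(\Dd_{r_p})$;
\item $\Phi_p^*(\Fb-\nabla\varphi_p)=\Ab_p$ on $K_p\cap\Dd_{r_p}$, for some real Lipschitz function $\varphi_p$.
\end{enumerate}
\end{lemma}

Let $r\le r_p$. The formula $v=(e^{-ib\varphi_p}u)\circ\Phi_p$ is a bijection between the functions $u\in H^1(\Om)$ supported in $\Phi_p(\Dd_r)$ and the functions $v\in H^1(K_p)$ supported in $\Dd_r$. By \eqref{eq:cov} and Lemma~\ref{lem:chart}, for every $b>0$,
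\begin{equation}\label{eq:compare}
\|u\|=\|v\|,\qquad
(1-C_pr)\|D_{b\Ab_p}v\|\le\|D_{b\Fb}u\|\le(1+C_pr)\|D_{b\Ab_p}v\|,
\end{equation}
where $C_p$ does not depend on $r$ or $b$.

\subsection{Bounds on the energy}

Our lower bound allows a perturbation $\Wb$ of the potential. Later, $\Wb$ will be the potential induced by the supercurrent. For $S\subset P$, set
\[
\gamma_S=\min\big(\{|a|\Theta_0\}\cup\{\mu_p:p\in P\setminus S\}\big).
\]

\begin{proposition}\label{prop:lower}
Let $S\subset P$, $0<\gamma<\gamma_S$ and $M\ge0$. There are $R,b_0>0$ such that, if $b\ge b_0$ and $\|\Wb\|_{C^{0,1/2}(\overline\Om)}\le M\sqrt b$, then
\[
\|D_{b\Fb+\Wb}u\|^2\ge\gamma b\|u\|^2
\]
for all $u\in H^1(\Om)$ that vanish on $\{\sqrt b\dist(x,S)<R\}$. The last condition is void if $S=\emptyset$.
\end{proposition}

\begin{proof}
Fix $\gamma<\gamma_1<\gamma_2<\gamma_S$. By Lemma~\ref{lem:models} and scaling, there is $R>0$ such that
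\[
\|D_{b\Ab_p}v\|^2\ge\gamma_2b\|v\|^2\qquad(p\in\overline\Om,\ b>0),
\]
provided that, when $p\in S$, the function $v$ vanishes for $|y|<R/(2\sqrt b)$.

Suppose first that $u$ is as in the statement and is supported in $\Phi_p(\Dd_r)$. Put $\tilde u=e^{-i\Wb(p)\cdot x}u$. The function $v$ associated with $\tilde u$ meets the proviso above, and $|\Wb-\Wb(p)|\le M\sqrt{2rb}$ on the support of $u$. Thus \eqref{eq:cov} and \eqref{eq:compare} give, for small $r$,
\[
\|D_{b\Fb+\Wb}u\|\ge\|D_{b\Fb}\tilde u\|-M\sqrt{2rb}\,\|u\|
\ge\big((1-C_pr)\sqrt{\gamma_2}-M\sqrt{2r}\big)\sqrt b\,\|u\| .
\]
Choose $r=r(p)$, independently of $b$ and $\Wb$, so that the bracket is at least $\sqrt{\gamma_1}$.

Finitely many of the sets $\Phi_p(\Dd_{r(p)})$ cover $\overline\Om$. Take a subordinate smooth partition with $\sum_k\chi_k^2=1$ on $\overline\Om$. For general $u$, apply the preceding bound to each $\chi_ku$. Then \eqref{eq:IMS} gives $\|D_{b\Fb+\Wb}u\|^2\ge(\gamma_1b-C)\|u\|^2$, which suffices for large $b$.
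\end{proof}

\begin{proposition}\label{prop:limit}
We have $\lambda(b)/b\to\mu^*$ as $b\to+\infty$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:lower} with $S=\emptyset$ and $\Wb=0$ gives $\liminf\lambda(b)/b\ge\mu^*$. Conversely, choose $p\in P$ with $\mu_p=\mu^*$, and let $v\ne0$ be an element of the form domain on $K_p$ with bounded support. Apply \eqref{eq:compare} to $v(\sqrt b\,\cdot)$, with $r=\mathcal O(b^{-1/2})$. This gives
\[
\limsup_{b\to+\infty}\frac{\lambda(b)}b\le\frac{\|D_{\Ab_p}v\|^2}{\|v\|^2}.
\]
Such functions $v$ are dense in the form domain, by the usual cut-off. Hence the infimum of the right side is $\mu^*$.
\end{proof}

\subsection{Exponential decay}

\begin{proposition}\label{prop:decay}
Let $\mu$ and $S$ be as in Theorem~\ref{thm:agmon}, and let $M\ge0$. There are $b_0,\beta,R_0,C>0$ with the following property. Let $b\ge b_0$, $\|\Wb\|_{C^{0,1/2}(\overline\Om)}\le M\sqrt b$ and $D=D_{b\Fb+\Wb}$. Let $u\in H^1(\Om)$ be a weak solution of
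\[
-D^2u=Vu\ \text{ in }\Om,\qquad \nu\cdot Du=0\ \text{ on }\partial\Om,
\]
where $V\in L^2(\Om)$ is real and $V\le\mu b$. Then, with $\tau=\sqrt b\dist(\cdot,S)$,
\begin{equation}\label{eq:decay}
\int_\Om e^{\beta\tau}\big(|u|^2+b^{-1}|Du|^2\big)\,dx\le C\int_{\{\tau<R_0\}}|u|^2\,dx .
\end{equation}
\end{proposition}

\begin{proof}
For a real Lipschitz function $f$, testing the equation with $f^2u$ gives
\begin{equation}\label{eq:identity}
\|D(fu)\|^2=\int_\Om Vf^2|u|^2\,dx+\|u\nabla f\|^2\le\mu b\|fu\|^2+\|u\nabla f\|^2 .
\end{equation}
Fix $\gamma\in(\mu,\gamma_S)$, and take $R$ and $b_0$ from Proposition~\ref{prop:lower}. Set
\[
R_0=R+1,\quad \beta=\sqrt{\gamma-\mu},\quad
f=\min\{1,(\tau-R)_+\}\,e^{\beta\tau/2},\quad N=\int_{\{\tau<R_0\}}|u|^2\,dx .
\]
Then $\|u\nabla f\|^2\le\frac14\beta^2b\|fu\|^2+CbN$. Proposition~\ref{prop:lower} applies to $fu$, so
\[
\gamma b\|fu\|^2\le\|D(fu)\|^2\le\big(\mu+\tfrac14\beta^2\big)b\|fu\|^2+CbN .
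\]
Hence $\|fu\|^2\le CN$, and then $\|fDu\|\le\|D(fu)\|+\|u\nabla f\|\le C\sqrt{bN}$. In particular $\|u\|^2\le CN$, and \eqref{eq:identity} with the constant function $1$ gives $\|Du\|^2\le CbN$. Since $e^{\beta\tau}\le f^2+C$, these four bounds prove \eqref{eq:decay}.
\end{proof}

\section{Monotonicity of \texorpdfstring{$\lambda(b)$}{lambda(b)}}\label{sec:monot}

Put $g(b)=\sqrt{\lambda(b)/b}$. The next proposition is the main step of the paper.

\begin{proposition}\label{prop:dilation}
There are $b_0,C>0$ such that
\begin{equation}\label{eq:lip}
|g(b')-g(b)|\le C\Big|\frac1{\sqrt{b'}}-\frac1{\sqrt b}\Big|\qquad\text{for all }b,b'\ge b_0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $d=\dist(\cdot,P)$.

\emph{Step 1. The dilation.}
Fix $r<\min_{p\in P}r_p$ so small that the sets $U_p=\Phi_p(\Dd_r)$, $p\in P$, have disjoint closures. Cut off each $\varphi_p$ just outside $U_p$ and add the results. We obtain a Lipschitz function $\varphi$ such that $\Gb=\Fb-\nabla\varphi$ is bounded and $\Phi_p^*\Gb=\Ab_p$ on $K_p\cap\Dd_r$. Replacing $\Fb$ by $\Gb$ does not change $\lambda$.

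Let $\zeta\in C_c^\infty(\Dd_r;[0,1])$ be equal to $1$ near $0$. Define
\[
\delta_t(y)=(1+t\zeta(y))\,y,\qquad
T_t=\Phi_p\circ\delta_t\circ\Phi_p^{-1}\ \text{ on }U_p,\qquad T_t=\mathrm{id}\ \text{ elsewhere}.
\]
For $|t|\le t_0$, with $t_0$ small, $\delta_t$ is a diffeomorphism of $\Dd_r$ that preserves each ray from $0$. So $T_t$ is a diffeomorphism of $\R^2$ that preserves $\Om$ and fixes $P$ pointwise. It is uniformly bi-Lipschitz, whence $d\le C\,d\circ T_t$. We claim that, on $\Om$,
\begin{equation}\label{eq:T}
|T_t'-(1+t)I|\le C|t|\,d,\qquad |T_t^*\Gb-(1+t)^2\Gb|\le C|t|\,d^2 .
\end{equation}
The first matrix is smooth in $(t,x)$, and it vanishes both for $t=0$ and for $x\in P$. This proves the first bound. For the second, recall that $\Ab_p=\frac12B_p(\theta)|y|^2d\theta$. The map $\delta_t$ preserves $\theta$ and multiplies $|y|$ by $1+t\zeta$, so
\[
\delta_t^*\Ab_p=(1+t\zeta)^2\Ab_p .
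\]
Thus $T_t^*\Gb-(1+t)^2\Gb$ is $\mathcal O(|t|)$ on $\Om$, and it vanishes in a fixed neighbourhood of $P$. This proves the second bound.

\emph{Step 2. The trial state.}
Let $u$ be a normalized ground state for the potential $b\Gb$, and write $D=D_{b\Gb}$. Fix $\mu\in(\mu^*,|a|\Theta_0)$. For large $b$ we have $\lambda(b)\le\mu b$, by Proposition~\ref{prop:limit}. Apply Proposition~\ref{prop:decay} to $e^{ib\varphi}u$, with $\Wb=0$ and $V=\lambda(b)$. Since $d\le\dist(\cdot,S)$, it gives
\begin{equation}\label{eq:moments}
\sqrt b\int_\Om d\,|u|^2\,dx+\|d\,Du\|+b\|d^2u\|\le C .
\end{equation}
Put $b_t=(1+t)^2b$ and $v=u\circ T_t$. By \eqref{eq:cov},
\[
D_{b_t\Gb}v=(T_t')^\top\big((Du)\circ T_t\big)+ib\big(T_t^*\Gb-(1+t)^2\Gb\big)v,
\]
so \eqref{eq:T} yields
\[
|D_{b_t\Gb}v|\le\Big((1+t)|Du|+C|t|\big(d\,|Du|+b\,d^2|u|\big)\Big)\circ T_t .
\]
Also by \eqref{eq:T}, the Jacobian determinant of $T_t^{-1}$ is $(1+t)^{-2}(1+\mathcal O(|t|d))$. Changing variables and using \eqref{eq:moments}, we find
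\begin{align*}
\|D_{b_t\Gb}v\|&\le\|Du\|+C|t|\big(\|d\,Du\|+b\|d^2u\|\big)\le\sqrt{\lambda(b)}+C|t|,\\
(1+t)^2\|v\|^2&\ge1-C|t|\int_\Om d\,|u|^2\,dx\ge1-C|t|\,b^{-1/2}.
\end{align*}
Since $\lambda(b)\le\mu b$, the variational principle gives
\[
\sqrt{\lambda(b_t)}\le(1+t)\sqrt{\lambda(b)}+C|t|\qquad(b\ge b_0,\ |t|\le t_0).
\]

\emph{Step 3. Conclusion.}
Dividing by $\sqrt{b_t}$, we obtain $g(b_t)\le g(b)+C|b_t^{-1/2}-b^{-1/2}|$. Both signs of $t$ are allowed, so the two fields can be exchanged. This proves \eqref{eq:lip} when $b'/b$ lies in a fixed neighbourhood of $1$. The general case follows by subdividing the interval between $b$ and $b'$, because the right sides add up.
\end{proof}

\begin{proposition}\label{prop:root}
For large $b$, the function $\lambda$ is continuous and strictly increasing, and $\lambda(b)=\mu^*b+\mathcal O(\sqrt b)$. For large $\kappa$, the equation $\lambda(\kappa H)=\kappa^2$ has a unique positive solution $H_{C_3}(\kappa)$. It satisfies \eqref{eq:Hc3}, and
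\begin{equation}\label{eq:sign}
\lambda(\kappa H)<\kappa^2\iff H<H_{C_3}(\kappa).
\end{equation}
\end{proposition}

\begin{proof}
Continuity is contained in \eqref{eq:lip}. Letting $b'\to+\infty$ there and using Proposition~\ref{prop:limit}, we get $g(b)=\sqrt{\mu^*}+\mathcal O(b^{-1/2})$. This is the stated expansion. For $b'>b\ge b_0$, \eqref{eq:lip} also gives
\begin{align*}
\sqrt{\lambda(b')}-\sqrt{\lambda(b)}
&=(\sqrt{b'}-\sqrt b)\,g(b)+\sqrt{b'}\,\big(g(b')-g(b)\big)\\
&\ge(\sqrt{b'}-\sqrt b)\big(g(b)-Cb^{-1/2}\big).
\end{align*}
As $\mu^*>0$, the right side is positive once $b_0$ is large enough.

A constant trial function shows that $\lambda(b)\le b^2\|\Fb\|_\infty^2$. So, if $\kappa>b_0\|\Fb\|_\infty$, then $\lambda<\kappa^2$ on $[0,b_0]$. On $[b_0,\infty)$ the function $\lambda$ increases continuously and strictly to $+\infty$. This proves existence, uniqueness and \eqref{eq:sign}. Finally, the root $b=\kappa H_{C_3}(\kappa)$ satisfies $\kappa^2=\mu^*b+\mathcal O(\sqrt b)$. Hence $b=\kappa^2/\mu^*+\mathcal O(\kappa)$, which is \eqref{eq:Hc3}.
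\end{proof}

\section{Proof of Theorem~\ref{thm:agmon}}\label{sec:agmon}

Given a solution $(\psi,\Ab)$ of \eqref{eq:Euler}, we write from now on
\[
b=\kappa H,\qquad \Wb=b(\Ab-\Fb),\qquad D=D_{b\Ab}=D_{b\Fb+\Wb}.
\]

\begin{lemma}\label{lem:apriori}
For all $\kappa,H>0$, every solution satisfies
\begin{gather}
\|D\psi\|^2+\kappa^2\|\psi\|_4^4=\kappa^2\|\psi\|^2,\label{eq:energy}\\
\|\Wb\|_{C^{0,1/2}(\overline\Om)}\le C\kappa\|\psi\|\,\|\psi\|_4\le C'\kappa,\label{eq:W}
\end{gather}
where $C$ and $C'$ depend only on $\Om$.
\end{lemma}

\begin{proof}
Testing the first equation with $\psi$ gives \eqref{eq:energy}. In particular,
\[
\|D\psi\|\le\kappa\|\psi\|,\qquad \|\psi\|_4^4\le\|\psi\|^2\le|\Om|^{1/2}\|\psi\|_4^2 .
\]
So $\|\psi\|_4$ and $\|\psi\|$ are bounded in terms of $|\Om|$.

Let $h=\curl\Wb=b(\curl\Ab-B_0)$. By \eqref{eq:Euler}, $|\nabla h|\le|\psi||D\psi|\in L^{4/3}(\Om)$, and $h$ has zero trace. Lemma~\ref{lem:reg}, the Sobolev inequality for $W^{1,4/3}_0(\Om)\subset L^4(\Om)$ and H\"older's inequality now give
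\[
\|\Wb\|_{C^{0,1/2}}\le C\|h\|_4\le C\|\nabla h\|_{4/3}\le C\|\psi\|_4\|D\psi\|\le C\kappa\|\psi\|_4\|\psi\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agmon}]
The hypothesis $H\ge\kappa/\mu$ says that $\kappa^2\le\mu b$. Thus $b$ is large when $\kappa$ is, and $V=\kappa^2(1-|\psi|^2)\in L^2(\Om)$ satisfies $V\le\mu b$. By \eqref{eq:W}, $\|\Wb\|_{C^{0,1/2}}\le M\sqrt b$ with $M=C'\sqrt\mu$. The theorem is Proposition~\ref{prop:decay} applied to $u=\psi$.
\end{proof}

\section{Equality of the global and local fields}\label{sec:equal}

\begin{proof}[Proof of Theorem~\ref{thm:Hc3}]
The assertions about the equation $\lambda(\kappa H)=\kappa^2$ were proved in Proposition~\ref{prop:root}.

Let $H<H_{C_3}(\kappa)$, and let $u$ be a normalized minimizer in \eqref{eq:lambda} for $b=\kappa H$. By \eqref{eq:sign}, for small $\varepsilon>0$,
\[
\GL(\varepsilon u,\Fb)=\varepsilon^2\big(\lambda(b)-\kappa^2\big)+\tfrac12\varepsilon^4\kappa^2\|u\|_4^4<0=\GL(0,\Fb).
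\]
So the normal state is not a minimizer.

Now let $H\ge H_{C_3}(\kappa)$, and suppose that $(\psi,\Ab)$ is a solution with $\psi\ne0$. Since $\lambda(b)\ge\kappa^2$,
\[
\kappa\|\psi\|\le\|D_{b\Fb}\psi\|\le\|D\psi\|+\|\Wb\|_\infty\|\psi\| .
\]
Together with Lemma~\ref{lem:apriori}, this gives
\begin{align*}
\kappa^2\|\psi\|_4^4&=\big(\kappa\|\psi\|-\|D\psi\|\big)\big(\kappa\|\psi\|+\|D\psi\|\big)\\
&\le2\kappa\|\Wb\|_\infty\|\psi\|^2\le C\kappa^2\|\psi\|^3\|\psi\|_4 .
\end{align*}
Therefore
\begin{equation}\label{eq:spread}
\|\psi\|_4\le C\|\psi\| .
\end{equation}
On the other hand, fix $\mu\in(\mu^*,|a|\Theta_0)$. By \eqref{eq:Hc3}, $H\ge\kappa/\mu$ when $\kappa$ is large, so Theorem~\ref{thm:agmon} applies. The set $\{\sqrt b\dist(x,S)<R_0\}$ has area at most $n\pi R_0^2/b$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:conc}
\|\psi\|^2\le C\int_{\{\sqrt b\dist(x,S)<R_0\}}|\psi|^2\,dx\le Cb^{-1/2}\|\psi\|_4^2\le C\kappa^{-1}\|\psi\|_4^2 .
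\end{equation}
The constants do not depend on $H$, so \eqref{eq:spread} and \eqref{eq:conc} are contradictory for all large $\kappa$. Hence $\psi=0$, and then $\Ab=\Fb$ by \eqref{eq:W}.

Minimizers exist and solve \eqref{eq:Euler}. Thus the normal state is the only minimizer if and only if $H\ge H_{C_3}(\kappa)$, and both global fields equal $H_{C_3}(\kappa)$.
\end{proof}

\appendix

\section{Area-preserving coordinates}\label{app:chart}

\begin{proof}[Proof of Lemma~\ref{lem:chart}]
Prolong each $\Gamma_k$ slightly beyond its endpoints. At most two of the curves $\partial\Om$, $\Gamma_k$ pass through $p$, and if there are two, they are transversal. Using their defining functions, choose smooth coordinates $(s,t)$ centred at $p$ in which each of these curves is a coordinate axis. Write $dx_1\wedge dx_2=m(s,t)\,ds\wedge dt$, where $m\ne0$, and set
\[
\Xi(x)=\Big(\int_0^sm(s',t)\,ds',\ t\Big).
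\]
Then $\det\Xi'\equiv1$, and $\Xi$ still maps the curves to the axes.

Define $\Phi_p(y)=\Xi^{-1}(\Xi'(p)y)$. It satisfies (1) near $0$. Its inverse maps each curve into a line through $0$. Since $\Phi_p'(0)=I$, this line has the direction of the tangent at $p$. So, for small $r_p$, property (2) holds, and $B_0\circ\Phi_p=B_p$ almost everywhere on $K_p\cap\Dd_{r_p}$. Consequently,
\[
\curl(\Phi_p^*\Fb)=(B_0\circ\Phi_p)\det\Phi_p'=B_p=\curl\Ab_p .
\]
The field $\Phi_p^*\Fb-\Ab_p$ is thus bounded and curl-free on the convex set $K_p\cap\Dd_{r_p}$. It is therefore the gradient of a Lipschitz function. Writing that function as $\varphi_p\circ\Phi_p$ gives (3).
\end{proof}

\section{Regularity of the potentials}\label{app:reg}

We use the following standard result \cite[Theorem~9.15 and Lemma~9.17]{GT01}. For $h\in L^4(\Om)$, the equation $\Delta f=h$ has a unique solution $f\in W^{2,4}(\Om)\cap W^{1,4}_0(\Om)$, and $\|f\|_{W^{2,4}}\le C\|h\|_4$.

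\begin{lemma}\label{lem:reg}
For each $h\in L^4(\Om)$ there is a unique $\Eb\in\Hd$ with $\curl\Eb=h$. It satisfies $\|\Eb\|_{C^{0,1/2}(\overline\Om)}\le C\|h\|_4$.
\end{lemma}

\begin{proof}
Since $\Om$ is simply connected, the elements of $\Hd$ are exactly the fields $\nabla^\perp f$ with $f\in H^2(\Om)\cap H^1_0(\Om)$, and $\curl\nabla^\perp f=\Delta f$. The Dirichlet problem has only one solution in $H^1_0(\Om)$. The lemma thus follows from the result above and Morrey's embedding $W^{1,4}(\Om)\subset C^{0,1/2}(\overline\Om)$.
\end{proof}

Taking $h=B_0$ gives the existence, uniqueness and boundedness of $\Fb$.

\end{document}
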